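\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that Cantor minimal $\mathbb{Z}^{2}$-systems are affable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Giordano, Matui, Putnam and Skau proved that the orbit relation of a free
minimal $\Z^{2}$-action on the Cantor set is orbit equivalent to an AF-relation.
We give a short proof of their theorem. It includes a proof of the absorption
theorem which it uses, and it applies without change to $\Z^{d}$.
\end{abstract}

\section{Introduction and statement of results}

Throughout, $X$ is a Cantor set and $\varphi$ is an action of $\Z^{d}$,
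$d \geq 1$, on $X$ by homeomorphisms. The case of first interest is $d=2$.
We write $x+v$ for $\varphi^{v}(x)$. The action is \emph{free} if $x+v=x$ forces
$v=0$, and then its orbit relation
\[
R_{\varphi} = \{ (x, x+v) \mid x \in X, v \in \Z^{d} \}
\]
is given the topology of $X \times \Z^{d}$. This makes it an \'{e}tale equivalence
relation; see \cite{GPS2} for the general notion. An \'{e}tale relation is an
\emph{AF-relation} if it is the union of an increasing sequence of compact open
subrelations. An equivalence relation is \emph{minimal} if all of its classes
are dense, and $\varphi$ is minimal if $R_{\varphi}$ is.

\begin{defn}
Equivalence relations $R$ on $X$ and $R'$ on $X'$ are \emph{orbit equivalent} if
$h \times h(R) = R'$ for some homeomorphism $h: X \rightarrow X'$. A relation which
is orbit equivalent to an AF-relation is called \emph{affable}.
\end{defn}

Our purpose is to give a simple proof of the following theorem of Giordano,
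Matui, Putnam and Skau. They obtained it for $d=2$ in \cite[Theorem 1.5]{GMPS1}
and for general $d$ in \cite{GMPS3}.

\begin{thm}
\label{thm:main}
If $\varphi$ is a free minimal action of $\Z^{d}$ on a Cantor set, then
$R_{\varphi}$ is affable.
\end{thm}

The theorem is the key step in a classification. Let $D_{m}(X,R)$ be the
quotient of $C(X,\Z)$ by the functions whose integral vanishes for every
$R$-invariant probability measure. It is ordered by the classes of the non-negative
functions, it has the order unit $[1]$, and an orbit equivalence preserves all
of this structure. Giordano, Putnam and Skau \cite{GPS1} showed that it is a complete
invariant of orbit equivalence on the class of minimal AF-relations and minimal
$\Z$-actions on Cantor sets. As in \cite[Theorem 1.6]{GMPS1}, their result and
Theorem \ref{thm:main} together give the following.

\begin{cor}
Suppose that each of $(X,R)$ and $(X',R')$ is a minimal AF-relation on a Cantor
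set, or the orbit relation of a free minimal action of some $\Z^{d}$ on a Cantor
set. The two are orbit equivalent exactly when $D_{m}(X,R)$ and $D_{m}(X',R')$ are
isomorphic as ordered groups with order unit.
\end{cor}

Let us compare our proof with the earlier ones. Using Voronoi tessellations,
Forrest \cite{F} found a large AF-subrelation of $R_{\varphi}$. To recover
$R_{\varphi}$, its classes must be glued together along a small closed boundary
set. An \emph{absorption theorem} says that such a gluing does not change the orbit
equivalence class. The absorption theorems of \cite{GPS2,GMPS2,Ma}, and the more
recent one of Melleray \cite{Me}, require the boundary set and the gluing relation
to be \'{e}tale. Much of the work in \cite{GMPS1,GMPS3} goes into meeting this
requirement. The tessellations are modified to control how their cells meet, this
control is carried through all scales, and the faces are absorbed one codimension
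at a time.

We prove an absorption theorem with no \'{e}tale hypothesis. The gluing relation
need only embed continuously in tail equivalence on $\{0,1\}^{\N}$. This property
passes to every closed subset, so it suffices to check it for $R_{\varphi}$
itself, and the whole boundary is then absorbed in one step. We use ordinary
Voronoi cells and never ask how they meet. A single elementary construction,
Proposition \ref{prop:retract}, serves both for the absorption theorem and for
the embedding. The only result quoted in the proof of Theorem \ref{thm:main} is the
presentation of an AF-relation by a Bratteli diagram.

Several of the ideas come from earlier work. Absorbing a relation by shifting
infinitely many copies of it is the method of \cite{GPS2,GMPS2}, and we follow
the arrangement of it given by Matui \cite{Ma}. Corollary \ref{cor:split} is a
variant of his splitting theorem for sets which need not be \'{e}tale, and the
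counting which gives minimality there is his. Lemma \ref{lemma:extend} is a special
case of \cite[Lemma 4.15]{GPS2}; our proof of it, by two explicit involutions, is
modelled on Klee's trick for extending homeomorphisms \cite{K}. The relation
$R^{0}$ of Section 5 is essentially Forrest's. The use of finitely many
tessellations, with each point deep inside a cell of one of them, is familiar from
asymptotic dimension; compare \cite{CJMST}. Finally, continuous embeddings in tail
equivalence were constructed by Boykin and Jackson \cite{BJ} for $\Z$, and by Gao and
Jackson \cite{GJ} for the $\Z^{d}$-shift using orthogonal marker regions; see also
\cite{CH}. Thus the statement of Proposition \ref{prop:code} is not new. What
appears to be new is the removal of the \'{e}tale hypothesis, the resulting
deduction of affability from such an embedding, and the proofs of Lemmas
\ref{lemma:extend} and \ref{lemma:merge}.

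As observed in \cite{GMPS1,GMPS3}, freeness may be dropped from Theorem
\ref{thm:main}. The fixed points of any $\varphi^{v}$ form a closed invariant set,
so a minimal action factors through a free action of some $\Z^{k} \oplus H$, with
$k \geq 1$ and $H$ finite. A clopen fundamental domain for $H$ identifies
$R_{\varphi}$ with the product of the full relation on $H$ and the orbit relation
of the free minimal $\Z^{k}$-action on $X/H$. This product is affable because
the second factor is.

In Section 2 we state two results and deduce Theorem \ref{thm:main} from them.
The first, the absorption theorem, is proved in Sections 3 and 4. The second
verifies its hypotheses for $\Z^{d}$-actions and is proved in Sections 5 and 6.

\section{Preliminaries}

We write $R[x]$ for the $R$-class of $x$, $R|Y$ for $R \cap (Y \times Y)$, and
$R \vee Q$ for the equivalence relation generated by $R$ and $Q$. For a map $f$
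defined on $X$, we put $\ker f = \{ (x,x') \mid f(x) = f(x') \}$.

A Bratteli diagram has a finite set of vertices at each level $n \geq 0$, with a
single root at level $0$, and a finite set of edges from level $n-1$ to level $n$
for each $n \geq 1$. Every vertex emits an edge, and every vertex but the root
receives one. On the space of infinite paths $x = (x_{1}, x_{2}, \ldots)$ from the
root, let
\[
R_{n} = \{ (x,x') \mid x_{k} = x'_{k} \text{ for all } k > n \}, \qquad n \geq 0,
\]
with the product topology. The union of the $R_{n}$, with the inductive limit
topology, is an AF-relation, and every AF-relation on $X$ is isomorphic, as a
topological relation, to one of this form \cite[Theorem 3.9]{GPS2}. Given an
AF-relation $R$, we fix such a presentation and use the notation above. For a closed
set $Y \subset X$, let $Y_{n}$ be the set of paths whose first $n$ edges are those
of some point of $Y$. These sets are clopen and decrease to $Y$.

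To \emph{telescope} the diagram is to keep only a subsequence of its levels,
including level $0$, and to take the paths between them as the new edges. This
changes neither $X$ nor $R$. If, for each $n$, a condition on the pair of levels
$n,m$ holds for all large $m$, then we can telescope so that it holds for all
pairs of consecutive levels.

\begin{lemma}
\label{lemma:minimal}
Let $R$ be a minimal AF-relation on $X$.
\begin{enumerate}
\item
A non-empty open set meets every $R_{m}$-class, for all large $m$.
\item
Given $n$, for all large $m$, each vertex of level $n$ is joined to each vertex of
level $m$ by at least two paths.
\end{enumerate}
\end{lemma}

\begin{proof}
The $R_{m}$-saturations of a non-empty open set are open, increase with $m$ and
cover $X$, so part 1 follows from compactness. Since $X$ has no isolated points, a
path from the root to a given vertex of level $n$ has two different finite
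extensions of equal length. Part 2 follows by applying part 1 to their cylinder sets.
\end{proof}

We need two definitions. The first is a counting form of the usual condition that
a closed set be null for all invariant measures.

\begin{defn}
Let $R$ be an AF-relation on $X$. A closed set $Y \subset X$ is \emph{thin} if, for
every $\epsilon > 0$, there is a compact open subrelation $K \subset R$ such that
$\#(K[x] \cap Y) < \epsilon \, \# K[x]$ for all $x$ in $X$.
\end{defn}

For all large $n$ we have $K \subset R_{n}$, and the same inequality then holds
for $R_{n}$. In particular, the union of two thin sets is thin.

\begin{defn}
A \emph{code} for an equivalence relation $Q$ on a compact space $Y$ is a sequence
of continuous maps $c_{n}$ from $Y$ to finite sets, which together separate points,
such that $(y,y')$ is in $Q$ if and only if $c_{n}(y) = c_{n}(y')$ for all large $n$.
\end{defn}

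Let $E_{0}$ be the relation of agreement in all but finitely many coordinates on
$\{0,1\}^{\N}$. By writing the values of each $c_{n}$ as binary words of a common
length and concatenating, we turn a code into a continuous injection
$Y \rightarrow \{0,1\}^{\N}$ under which $E_{0}$ pulls back to $Q$. We call this a
\emph{binary code}. An AF-relation has the code $c_{n}(x) = x_{n}$, and a code
restricts to a code on any closed subset.

Here is our absorption theorem. No topology on $Q$ is involved.

\begin{thm}
\label{thm:absorb}
Let $R$ be a minimal AF-relation on $X$ and let $Y \subset X$ be thin. Let $Q$ be an
equivalence relation on $Y$ which contains $R|Y$ and has a code. Then
$h \times h(R \vee Q) = R$ for some homeomorphism $h$ of $X$.
\end{thm}

The information we need about the action is as follows.

\begin{thm}
\label{thm:action}
Let $\varphi$ be a free minimal action of $\Z^{d}$ on $X$.
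\begin{enumerate}
\item
There are a minimal AF-relation $R \subset R_{\varphi}$ and a set $Y$, thin for $R$,
such that $R_{\varphi} = R \vee (R_{\varphi}|Y)$.
\item
The relation $R_{\varphi}$ has a code.
\end{enumerate}
\end{thm}

To deduce Theorem \ref{thm:main}, take $R$ and $Y$ from part 1 and let
$Q = R_{\varphi}|Y$. This contains $R|Y$, and it has a code by part 2. By Theorem
\ref{thm:absorb}, $R_{\varphi} = R \vee Q$ is orbit equivalent to $R$.

\section{Retractions onto closed sets}

In this section, we move points towards a closed set $Y$ within their
$R$-classes. In a class which meets $Y$, each point will come to rest in $Y$. In a
class which misses $Y$, any two points will merge. We first record what
thinness says about the diagram.

\begin{lemma}
\label{lemma:thin}
Let $R$ be a minimal AF-relation on $X$ and let $Y$ be thin. After telescoping, the
following hold for all $n \geq 1$.
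\begin{enumerate}
\item
Each vertex of level $n-1$ is joined to each vertex of level $n$ by at least two edges.
\item
In each $R_{n}$-class $C$, the number of $R_{n-1}$-classes which miss $Y_{n}$ is
greater than $\#(C \cap Y_{n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ and let $N$ be the largest size of an $R_{n}$-class. Choose $k > n$ so that
$Y$ occupies a proportion less than $1/(2N)$ of every $R_{k}$-class. The sets
\[
\{ x \in X \mid \#(R_{k}[x] \cap Y_{m}) < \# R_{k}[x]/(2N) \}
\]
are open, increase with $m$ and cover $X$, so they equal $X$ for all large $m$. For
such $m \geq k$, every $R_{m}$-class $C$ satisfies $\#(C \cap Y_{m}) < \#C/(2N)$.
Now $C$ contains at least $\#C/N$ classes of $R_{n}$, so more than $\#C/(2N)$ of them
miss $Y_{m}$. We telescope using this and part 2 of Lemma \ref{lemma:minimal}.
\end{proof}

\begin{prop}
\label{prop:retract}
Let $R$ be an AF-relation on $X$ and let $Y$ be any closed subset of $X$. There are
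continuous maps $\pi_{n}: X \rightarrow X$, $n \geq 0$, with $\pi_{0}$ the identity,
which have the following properties.
\begin{enumerate}
\item
The map $\pi_{n}$ fixes each point of $Y$, its graph lies in $R_{n}$, and
$\ker \pi_{n} \subset \ker \pi_{n+1}$.
\item
If $R[x]$ meets $Y$, the sequence $\pi_{n}(x)$ is eventually constant, with value in $Y$.
\item
If $R[x]$ misses $Y$ and $x'$ is in $R[x]$, then $\pi_{n}(x) = \pi_{n}(x')$ for all
large $n$.
\item
If the diagram satisfies part 2 of Lemma \ref{lemma:thin}, then $\pi_{n}^{-1}(y)$
contains an $R_{n-1}$-class, for every $y$ in $Y$ and $n \geq 1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $n \geq 1$. Among the classes of $R_{0}, \ldots, R_{n-1}$ which miss $Y_{n}$,
call the maximal ones \emph{gaps}. Any two classes are nested or disjoint, and the
$R_{0}$-classes are single points, so the gaps partition $X \setminus Y_{n}$.

We define a map $f_{n}$ which is the identity on $Y_{n}$ and is constant on each
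gap $G$. If the $R_{n}$-class containing $G$ misses $Y_{n}$, the constant value is any
point of $G$. Otherwise, let $\widehat{G}$ be the smallest class of any of
$R_{0}, \ldots, R_{n}$ which contains $G$ and meets $Y_{n}$, and let the value be any
point of $\widehat{G} \cap Y_{n}$. All of this concerns only the first $n$ edges of
a path. We make the choices on paths of length $n$ and leave the later edges alone, so
$f_{n}$ is continuous and its graph lies in $R_{n}$.

For any $R_{j}$-class $C$, we have the following.
\begin{enumerate}
\item[(a)] If $n \leq j$, then $f_{n}(C) \subset C$.
\item[(b)] If $n > j$ and $C$ meets $Y_{n}$, then $f_{n}(C) \subset C \cap Y_{n}$.
Indeed, a gap $G$ which meets $C$ cannot contain it, so $G \subset C$ and hence
$\widehat{G} \subset C$.
\item[(c)] If $n > j$ and $C$ misses $Y_{n}$, then $C$ lies in a gap, so $f_{n}$ is
constant on $C$.
\end{enumerate}

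Put $\pi_{n} = f_{n} \circ \cdots \circ f_{1}$. Part 1 is immediate. For part 2,
choose $j$ so that $C = R_{j}[x]$ meets $Y$. By (a) and (b), $\pi_{n}(x)$ is in
$C \cap Y_{n}$ for all $n > j$. As $C$ is finite, this set equals $C \cap Y$ for large
$n$, and a point of $Y$ is never moved again.

For part 3, choose $j$ so that $C = R_{j}[x]$ contains $x'$. As $C$ is finite and
misses $Y$, there is a least $n > j$ such that $C$ misses $Y_{n}$. By (a) and (b),
$\pi_{n-1}(C) \subset C$. By (c), $\pi_{n}$ is constant on $C$, and so are all the
later maps.

For part 4, let $C$ be an $R_{n}$-class which meets $Y_{n}$. Each $R_{n-1}$-class
$G \subset C$ which misses $Y_{n}$ is a gap with $\widehat{G} = C$. There are more
than $\#(C \cap Y_{n})$ of these, so in defining $f_{n}$ we may arrange that every
point of $C \cap Y_{n}$ is the image of one of them. By (a), $\pi_{n}(G) = f_{n}(G)$
for each such $G$.
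\end{proof}

\begin{cor}
\label{cor:split}
Let $R$ be a minimal AF-relation on $X$ and let $Z$ be thin. There is a minimal
AF-relation $S$ on $X$ such that $R = S \vee (R|Z)$ and each $S$-class contains at most
one point of $Z$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lemma:thin} and Proposition \ref{prop:retract} to $Z$. The relation
$\ker \pi_{n}$ consists of the pairs in $R_{n}$ whose images have the same first $n$
edges, so it is compact and open in $R$. Hence $S = \bigcup_{n} \ker \pi_{n}$ is an
AF-relation. Distinct points of $Z$ are not $S$-equivalent, since every $\pi_{n}$
fixes them.

If $R[x]$ misses $Z$, then $S[x] = R[x]$ by part 3 of the proposition. If $R[x]$
meets $Z$, then $S[x] = S[z]$ for some $z$ in $Z$, by part 2. This proves that
$R = S \vee (R|Z)$. In both cases $S[x]$ contains an $R_{n}$-class for every $n$,
using part 4 in the second case. So $S[x]$ is dense, by Lemma \ref{lemma:minimal}.
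\end{proof}

\section{Extension and absorption}

Once the points of $Z$ lie in different classes, they may be rearranged by any
homeomorphism. To pass from a path $z$ to a path $\sigma(z)$, we go through a third
path which shares enough edges with each of them to determine it.

\begin{lemma}
\label{lemma:extend}
Let $S$ be a minimal AF-relation on $X$ and let $Z$ be a closed set which meets each
$S$-class at most once. Every homeomorphism $\sigma$ of $Z$ extends to a
homeomorphism $h$ of $X$ with $h \times h(S) = S$.
\end{lemma}

\begin{proof}
Present $S$ by a diagram and fix $n$. Let $D$ be the compact set of pairs $(z,z')$ in
$Z \times Z$ such that $z,z'$ differ in their first $n$ edges, or
$\sigma(z), \sigma(z')$ do. For $m > n$, let $D_{m}$ be the set of pairs in $D$ such
that $z,z'$ agree in positions $n+1, \ldots, m$, or $\sigma(z), \sigma(z')$ do. The
sets $D_{m}$ are closed and decreasing. A pair lying in all of them would yield two
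distinct $S$-equivalent points of $Z$, so $D_{m}$ is empty for all large $m$. After
telescoping, we may therefore assume the following.
\begin{enumerate}
\item[$(*)$]
For $z$ in $Z$ and $n \geq 1$, either one of the edges $z_{n+1}$ and
$\sigma(z)_{n+1}$ determines the first $n$ edges of both $z$ and $\sigma(z)$.
\end{enumerate}
By Lemma \ref{lemma:minimal}, we may also assume that any two vertices at consecutive
levels are joined by an edge. We select one edge for each such pair.

For $z$ in $Z$, define a path $\tau(z)$ by setting
\[
\tau(z)_{n} =
\begin{cases}
z_{n} & \text{if } n \equiv 0 \pmod 4, \\
\sigma(z)_{n} & \text{if } n \equiv 2 \pmod 4,
\end{cases}
\]
and filling each odd position with the selected edge having the required endpoints.
The first $n$ edges of $z$ and $\sigma(z)$ determine the vertices of these paths up
to level $n$, and so they determine the first $n$ edges of $\tau(z)$.

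Let $n$ be a positive multiple of $4$ and let $I = \{ n-3, n-2, n-1 \}$. The segments
$z_{I}$ and $\tau(z)_{I}$ have the same initial vertex and the same terminal vertex.
By $(*)$, both segments are determined by the edge $z_{n}$. Given any path $x$, we
perform the following operation for all such $n$ at once. If $x_{n} = z_{n}$ for some
$z$ in $Z$, and $x_{I}$ is one of $z_{I}$ and $\tau(z)_{I}$, we replace $x_{I}$ by the
other one. Otherwise we leave $x_{I}$ alone.

The result is a path $h_{0}(x)$. The edges $x_{n}$ which govern the exchanges are
unchanged, so $h_{0}$ is an involution. Each edge of $h_{0}(x)$ depends only on the edges
of $x$ at most three positions away, so $h_{0}$ is continuous and preserves $S$. By
construction, $h_{0}(z) = \tau(z)$ for $z$ in $Z$.

Now repeat this with the positions $n \equiv 2 \pmod 4$ and with $\sigma(z)$ in place
of $z$, taking $I = \{1\}$ when $n=2$. We obtain a continuous involution $h_{2}$ which
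preserves $S$ and exchanges $\sigma(z)$ with $\tau(z)$. Then $h = h_{2} \circ h_{0}$ is
the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
We first find a copy of $E_{0}$ in $R$, away from $Y$. Telescope as in Lemma
\ref{lemma:thin}. For each $n \geq 1$, some $R_{n-1}$-class misses $Y_{n}$. The common
$n$th edge $e_{n}$ of its members is then not the $n$th edge of any point of $Y$. For
each odd $n$, choose two edges from the end of $e_{n-1}$ (from the root, if $n=1$) to
the start of $e_{n+1}$. Let $W$ be the closed set of paths which use $e_{n}$ in each even
position $n$ and one of the two chosen edges in each odd position. No point of $W$ is
$R$-equivalent to a point of $Y$. An $R_{2n}$-class has at least $4^{n}$ points, of
which at most $2^{n}$ are in $W$, so $W$ is thin. The choices in the odd positions
identify $(W, R|W)$ with $(\{0,1\}^{\N}, E_{0})$.

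Next, we place infinitely many copies of $Y$ in $W$. For $k$ in $\Z$, put
\[
Q_{k} =
\begin{cases}
Q & \text{if } k > 0, \\
R|Y & \text{if } k \leq 0.
\end{cases}
\]
Each $Q_{k}$ has a binary code. By inserting a $1$ after every digit, we may assume
that all values of the code contain infinitely many $1$'s. Partition $\N$ into infinite
sets $N_{k}$, $k \neq 0$. For $k \neq 0$, define $\iota_{k}: Y \rightarrow W$ by writing
the code for $Q_{k}$ in the coordinates $N_{k}$ and zeros elsewhere. Let $\iota_{0}$ be
the inclusion of $Y$ in $X$, let $w \in W$ be the zero sequence, and put
\[
Z = \{ w \} \cup \bigcup_{k \in \Z} \iota_{k}(Y).
\]
Points from different pieces of this union are never $R$-equivalent, and $\iota_{k}$
carries $Q_{k}$ onto $R|\iota_{k}(Y)$. As $|k| \rightarrow \infty$, we have
$\min N_{k} \rightarrow \infty$, so the compact sets $\iota_{k}(Y)$ converge to $w$.
Hence $Z$ is closed, and
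\[
\sigma(w) = w, \qquad \sigma(\iota_{k}(y)) = \iota_{k+1}(y)
\]
defines a homeomorphism of $Z$. On $\iota_{k}(Y)$, the equivalence relation
$Q' = (R|Z) \cup Q$ is the image of $Q_{k+1}$ under $\iota_{k}$. Therefore
$\sigma \times \sigma(Q') = R|Z$.

The set $Z$ lies in $Y \cup W$, so it is thin. Take $S$ from Corollary \ref{cor:split}
and extend $\sigma$ to $h$ by Lemma \ref{lemma:extend}. Then
\[
h \times h(R \vee Q) = h \times h(S \vee Q') = S \vee (R|Z) = R. \qedhere
\]
\end{proof}

\section{Voronoi tessellations and their translates}

From now on, $\varphi$ is a free minimal action of $\Z^{d}$ on $X$, and $|\cdot|$ is
the Euclidean norm. We construct finitely many open AF-subrelations of $R_{\varphi}$
such that every orbit is a single class for one of them.

Call a map $f: X \rightarrow X$ \emph{local} if $f(x) = x + g(x)$ for a continuous
function $g: X \rightarrow \Z^{d}$. A composition of local maps is local. By freeness,
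$(x,x+v)$ is in $\ker f$ exactly when $v = g(x) - g(x+v)$. This is a clopen condition
on $x$, and it can hold for only finitely many $v$. So the kernel of a local map is a
compact open subrelation of $R_{\varphi}$.

We begin with the standard marker lemma; compare \cite[Proposition 4.4]{GMPS1}.

\begin{lemma}
\label{lemma:marker}
Let $r > 0$ and $B = \{ v \in \Z^{d} \mid |v| \leq r \}$. There is a clopen set $M$
such that $M + B = X$ and $M \cap (M+v) = \emptyset$ for all non-zero $v$ in $B$.
\end{lemma}

\begin{proof}
By freeness and compactness, $X$ is covered by clopen sets $U_{1}, \ldots, U_{k}$, each
disjoint from its translates by the non-zero elements of $B$. Start with $M$ empty
and, for $i = 1, \ldots, k$ in turn, add to $M$ the set $U_{i} \setminus (M+B)$. Each
step preserves the disjointness condition, and after step $i$ we have
$U_{i} \subset M + B$.
\end{proof}

Put $L = d+2$ and $s_{n} = n!$, and let $M_{n}$ be given by the lemma for
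$r = Ls_{n}$. Let $p_{n}$ send each point to the nearest point of $M_{n}$ in its orbit.
That is, $p_{n}(x) = x+v$, where $v$ is the shortest vector with $x+v \in M_{n}$, ties
being broken lexicographically. This map is local and moves points by at most $Ls_{n}$.
Since distinct points of $M_{n}$ in an orbit are more than $Ls_{n}$ apart,
\begin{equation}
\label{eq:ball}
p_{n}(z+u) = z \quad \text{whenever } z \in M_{n} \text{ and } |u| \leq Ls_{n}/2.
\end{equation}

For $a$ in the finite set $A = \{ -L, \ldots, L \}^{d}$, define
\[
p_{n}^{a}(x) = p_{n}(x + s_{n}a), \qquad
q_{n}^{a} = p_{n}^{a} \circ \cdots \circ p_{1}^{a}, \qquad
R^{a} = \bigcup_{n \geq 1} \ker q_{n}^{a}.
\]
The kernels increase with $n$, so each $R^{a}$ is an open AF-subrelation of
$R_{\varphi}$. The map $q_{n-1}^{a}$ moves points by at most
\[
t_{n} = (d+1)L(s_{1} + \cdots + s_{n-1}),
\]
and $t_{n}/s_{n}$ tends to $0$.

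\begin{prop}
\label{prop:cover}
For every $x$ in $X$, there is $a$ in $A$ such that $R^{a}[x]$ is the whole orbit of $x$.
\end{prop}

\begin{proof}
Given $n$, write $p_{n}(x) = x+v$. Rounding the coordinates of $v/s_{n}$ to the nearest
integers gives $a$ in $A$ with $|s_{n}a - v| \leq ds_{n}/2$. If $|u| \leq s_{n}$, then
$|u + s_{n}a - v| \leq Ls_{n}/2$, so \eqref{eq:ball} gives
\[
p_{n}^{a}(x+u) = p_{n}(x) \quad \text{for all } |u| \leq s_{n}.
\]
Since $A$ is finite, a single $a$ has this property for infinitely many $n$. Given any
$u$ in $\Z^{d}$, take such an $n$ with $|u| + t_{n} \leq s_{n}$. Both $q_{n-1}^{a}(x)$
and $q_{n-1}^{a}(x+u)$ are within $s_{n}$ of $x$ in the orbit, and so
$q_{n}^{a}(x) = q_{n}^{a}(x+u)$.
\end{proof}

\section{Boundaries and codes}

The \emph{boundary} of $R^{a}$ is the set
\[
Y^{a} = \{ x \in X \mid (x, x+e) \notin R^{a} \text{ for some } e \in \Z^{d}
\text{ with } |e| = 1 \}.
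\]
It is closed, because $R^{a}$ is open in $R_{\varphi}$. Any two points of an orbit are
joined by a sequence of unit steps, so \emph{an $R^{a}$-class misses $Y^{a}$ if and
only if it is a whole orbit}. In particular,
\[
R_{\varphi} = R^{a} \vee (R_{\varphi}|Y^{a}).
\]
The next result, about $a = 0$, therefore proves part 1 of Theorem \ref{thm:action}.

\begin{prop}
\label{prop:thin}
The AF-relation $R^{0}$ is minimal, and $Y^{0}$ is thin for it.
\end{prop}

\begin{proof}
Put $\epsilon = (t_{n}+d)/s_{n}$, with $n$ so large that $\epsilon < 1/2$. Let $C$ be a
class of $\ker q_{n}^{0}$ and let $z \in M_{n}$ be its image under $q_{n}^{0}$. Identify
the orbit of $z$ with $\Z^{d}$, with $z$ at the origin, and consider the Voronoi cell
\[
V = \{ \xi \in \R^{d} \mid |\xi| \leq |\xi - v| \text{ whenever } z+v \in M_{n} \}.
\]
It is compact and convex. The set $p_{n}^{-1}(z)$ lies in $V$ and contains every
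lattice point in the interior of $V$. Also, $V$ contains the ball of radius
$Ls_{n}/2 > s_{n}$ about the origin, so every vector of length at most $t_{n}+d$ is in
the interior of $\epsilon V$. By convexity, $\alpha V + \epsilon V = (\alpha + \epsilon)V$
for all $\alpha \geq 0$.

The map $q_{n-1}^{0}$ moves points by at most $t_{n}$ and sends $C$ into $V$. If $u$ is
a lattice point of $(1-\epsilon)V$, this map sends $u$ and its $2d$ neighbours into the
interior of $V$, so all of these points are in $C$. Thus
\[
C \subset (1+\epsilon)V, \qquad \Z^{d} \cap (1-\epsilon)V \subset C \setminus Y^{0}.
\]
It follows that the unit cubes centred at the points of $C$ lie in $(1+2\epsilon)V$,
while those centred at the points of $C \setminus Y^{0}$ cover $(1-2\epsilon)V$.
Comparing volumes, we get
\[
\frac{\#(C \setminus Y^{0})}{\# C} \geq
\left( \frac{1-2\epsilon}{1+2\epsilon} \right)^{d}.
\]
The right side does not depend on $C$ and tends to $1$ as $n \rightarrow \infty$. Hence
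$Y^{0}$ is thin.

We have also shown that $C$ contains $z+u$ whenever $|u| \leq s_{n}/2$. If $U$ is a
non-empty open set, finitely many translates of $U$ cover $X$, by the minimality of
$\varphi$. So, for large $n$, every class of $\ker q_{n}^{0}$ meets $U$. Hence $R^{0}$
is minimal.
\end{proof}

It remains to find a code for $R_{\varphi}$. For this we compose the retractions onto
the various boundaries.

\begin{lemma}
\label{lemma:merge}
There are local maps $P_{n}$, $n \geq 0$, with $P_{0}$ the identity, such that any two
points $x,x'$ of the same orbit satisfy $P_{n}(x) = P_{n}(x')$ for all large $n$.
\end{lemma}

\begin{proof}
List $A$ as $a_{1}, \ldots, a_{k}$. Let $\pi_{n}^{i}$ be the maps given by Proposition
\ref{prop:retract} for the relation $R^{a_{i}}$ and the closed set $Y^{a_{i}}$. They are
local, since $x \mapsto (x, \pi_{n}^{i}(x))$ is continuous as a map into $R^{a_{i}}$,
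and hence into $R_{\varphi}$. Put
\[
P_{n} = \pi_{n}^{k} \circ \cdots \circ \pi_{n}^{1}.
\]

Let $x$ and $x'$ lie in an orbit $O$. By Proposition \ref{prop:cover}, there is a least
$i$ such that $O$ is a single $R^{a_{i}}$-class. For $j < i$, every $R^{a_{j}}$-class in
$O$ meets $Y^{a_{j}}$. So, by part 2 of Proposition \ref{prop:retract}, the sequence
$\pi_{n}^{j}(y)$ is eventually constant for each $y$ in $O$. Applying this for
$j = 1, \ldots, i-1$ in turn, we find $y$ and $y'$ in $O$ such that
$\pi_{n}^{i-1} \circ \cdots \circ \pi_{n}^{1}$ sends $x$ to $y$ and $x'$ to $y'$ for all
large $n$. Since the class $O$ misses $Y^{a_{i}}$, part 3 of the same proposition gives
$\pi_{n}^{i}(y) = \pi_{n}^{i}(y')$ for all large $n$. The remaining maps preserve this
equality.
\end{proof}

\begin{prop}
\label{prop:code}
The relation $R_{\varphi}$ has a code.
\end{prop}

\begin{proof}
Write $P_{n}(x) = x + g_{n}(x)$, so that $g_{0} = 0$, and fix a metric on $X$. The
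function $g_{n}$ has finite range. Choose a finite clopen partition $\mathcal{U}_{n}$ of
$X$ so fine that $U - v$ has diameter less than $2^{-n}$, for every $U$ in
$\mathcal{U}_{n}$ and every $v$ in this range. Let $U_{n}(x)$ be the element of
$\mathcal{U}_{n}$ containing $P_{n}(x)$, and define
\[
c_{n}(x) = ( U_{n}(x), \, g_{n+1}(x) - g_{n}(x) ), \qquad n \geq 0.
\]
Each $c_{n}$ is continuous and has finite range. Its second entry is the unique vector
which carries $P_{n}(x)$ to $P_{n+1}(x)$. So, by Lemma \ref{lemma:merge}, two points of
the same orbit have the same value of $c_{n}$ for all large $n$.

Conversely, suppose that $c_{n}(x) = c_{n}(x')$ for all $n \geq N$. The second entries
show that $v = g_{n}(x') - g_{n}(x)$ does not depend on $n \geq N$. The first entries
then show that $x$ and $x'+v$ both lie in $U_{n}(x) - g_{n}(x)$, which has diameter less
than $2^{-n}$. Hence $x = x'+v$. If $N=0$, then $v=0$, so the maps $c_{n}$ also separate
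points.
\end{proof}

This proves part 2 of Theorem \ref{thm:action}, and with it Theorem \ref{thm:main}.

\end{document}
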